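# Beyond regret: betting is optimal for sequential two-sample testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shekhar and Ramdas bound the expected stopping time of a two-sample betting test by the regret of an online learner. We replace regret by the best possible benchmark. Every level-α sequential test is matched by a betting test of their form, at every alternative, up to a universal constant factor in expected sample size. This sharpens their bound and removes its summability assumption. We then determine the optimal expected stopping time for Hölder integral probability metrics, including the Wasserstein distance. At unknown Wasserstein distance Δ in dimension d > 3 and fixed level, it has order $\Delta^{-2d/3}$, whereas their regret bound gives at best $\Delta^{-d}$. No iterated logarithm appears in this rate, so it also beats optimal fixed-sample tests combined by a union bound over scales.

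## 1. Setting and previous results

We observe i.i.d. pairs $(X_t,Y_t)\sim P\otimes Q$, where $P,Q$ are laws on an arbitrary measurable space $\mathcal X$. A *test* is a possibly randomized stopping time $T\ge1$ at which we reject $P=Q$. It has *level* $\alpha$ if $\mathbb P(T<\infty)\le\alpha$ whenever $P=Q$. Throughout,
$$0<\alpha\le\tfrac12,\qquad L=\log(1/\alpha),\qquad \mathrm{LL}(\Delta)=\log\log(e^e/\Delta).$$

A *betting strategy* chooses $g_t:\mathcal X\to[-\frac12,\frac12]$ measurably from the first $t-1$ pairs. Its wealth and rejection times are
$$W_n=\prod_{t\le n}\bigl(1+g_t(X_t)-g_t(Y_t)\bigr),\qquad \tau_\alpha=\inf\{n:W_n\ge1/\alpha\}.$$
This is the form used in [1], with the betting fraction absorbed into $g_t$. By Ville's inequality, $\tau_\alpha$ has level $\alpha$. This remains true under the larger null that $X_t$ and $Y_t$ have the same conditional law given the past.

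**The theorem we improve.** Let $\mathcal G$ be a class of functions into $[-\frac12,\frac12]$, closed under negation. Put
$$\Delta=d_{\mathcal G}(P,Q)=\sup_{g\in\mathcal G}\mathbb E[g(X)-g(Y)],\qquad \sigma^2=\sup_{g\in\mathcal G}\operatorname{Var}(g(X)-g(Y)).$$
A predictor choosing $g_t\in\mathcal G$ has regret
$$\mathcal R_n=\sup_{g\in\mathcal G}\sum_{t\le n}\bigl(g(X_t)-g(Y_t)\bigr)-\sum_{t\le n}\bigl(g_t(X_t)-g_t(Y_t)\bigr).$$
Theorem 1 of Shekhar and Ramdas [1] gives consistency, a growth rate and an error exponent under assumptions on the predictor. Its finite-sample conclusion is that, for $r_n\downarrow0$,
$$\mathbb E\tau_\alpha=O\Bigl(n_0+\sum_n\mathbb P(\mathcal R_n>nr_n)\Bigr),\quad n_0=\min\Bigl\{n:\ r_n+\sigma\sqrt{\tfrac{\log(n/\alpha)}n}+\tfrac{\log(n/\alpha)}n<\Delta\Bigr\}.\tag{1}$$
Their proof uses $\Delta/4$ in the last inequality, and we compare with that form.

**The best related results.**

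* *Fixed alternatives.* Ramdas [2] attains the optimal growth rate $2\,\mathrm{JS}(P,Q)$, twice the Jensen–Shannon divergence, for all $P,Q$ on a standard Borel space. Sharp stopping times as $\alpha\to0$ are studied in [3, 4, 5]. These limits do not determine the sample size at fixed $\alpha$ and small $\Delta$.
* *From tests to martingales.* For general i.i.d. problems, Ramdas [5] shows that power-one testability yields a divergent test supermartingale on a reduced set of times. He also obtains expected sample size $O(L)$ with alternative-dependent constants. A martingale valid at every time under every null is a real restriction: for testing exchangeability, such martingales are powerless [6].
* *Small separations.* A cost $\Delta^{-2}\log\log(1/\Delta)$ is unavoidable already for coins [7]; see also [4]. Sequential two-sample tests with iterated-logarithm factors appear in [8] and, for finite alphabets, in [9].
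* *Fixed sample size.* The optimal finite-alphabet complexity is in [10]. For the Wasserstein distance, Do Ba et al. [11] found the exponent $2d/3$, and Lee, Kim and Park [12] removed their logarithmic factors. We claim no novelty for that fixed-sample exponent.

## 2. New results

For a test $T$, let
$$q_T(P,Q)=\inf\{n:\mathbb P(T\le n)\ge0.9\}.$$
Markov's inequality gives $q_T\le10\,\mathbb ET$.

**Theorem 1 (betting matches every test).** There is a universal constant $C$ with the following properties.

(a) For every level-$\alpha$ test $T$, there is a nonrandomized betting strategy such that, for all $P,Q$ and all $\beta\in(0,1)$,
$$\mathbb E\tau_\beta\le C\,q_T(P,Q)\Bigl(1+\frac{\log(1/\beta)}{L}\Bigr).$$
In particular, $\mathbb E\tau_\alpha\le20C\,\mathbb ET$ at every alternative.

(b) Let $\mathsf B(P,Q,\alpha)$ be nonincreasing in $\alpha$. Suppose that for each $\alpha$ some level-$\alpha$ test has $q_T(P,Q)\le\mathsf B(P,Q,\alpha)$ for all $P,Q$. Then a single betting strategy has $\mathbb E\tau_\alpha\le4C\,\mathsf B(P,Q,\alpha)$ for all $P,Q,\alpha$.

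Thus betting attains, up to a constant, every sample-size guarantee that any test attains. Validity under the larger conditional null also costs only a constant factor. In the setting of (1), we obtain the following.

**Theorem 2 (a sharper regret bound).** For every $\mathcal G$ and every predictor, there is a betting strategy with the following property. For all $\alpha$ and all $P,Q$ with $\Delta>0$, we have $\mathbb E\tau_\alpha\le Cn$ for any $n$ satisfying
$$n\ge C\Bigl(1+\frac{\sigma^2}{\Delta^2}\Bigr)\bigl(L+\mathrm{LL}(\Delta)\bigr),\qquad \mathbb P(\mathcal R_n\le n\Delta/2)\ge0.95 .$$
In particular, for $r_n\downarrow0$,
$$\mathbb E\tau_\alpha\le C'\Bigl[\min\{n:r_n\le\tfrac\Delta2\}+\sum_n\mathbb P(\mathcal R_n>nr_n)+\Bigl(1+\frac{\sigma^2}{\Delta^2}\Bigr)\bigl(L+\mathrm{LL}(\Delta)\bigr)\Bigr].$$
The constants $C,C'$ are universal.

The quantity $n_0$ in (1) is at least of order $(\Delta^{-1}+\sigma^2\Delta^{-2})(L+\log(1/\Delta))$. Theorem 2 replaces $\Delta^{-1}$ by $1$ and $\log(1/\Delta)$ by an iterated logarithm. It needs regret control only at one time and with constant probability.

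The regret term itself can be far from optimal. Let $\mathcal X=[0,1]^d$, $s>0$ and $m=\lceil s\rceil-1$. Let $\mathcal G_s$ consist of the functions whose partial derivatives of orders $0,\dots,m$ are bounded by $\frac12$, and whose derivatives of order $m$ are $(s-m)$-Hölder with constant $\frac12$. For $s=1$, the metric $d_{\mathcal G_s}$ is equivalent to the Wasserstein-1 distance. Define
$$\Psi(\Delta,\alpha)=\frac{L+\mathrm{LL}(\Delta)}{\Delta^2}+\frac{L^{1/3}}{\Delta^{2d/(3s)}}.$$
Below, $\lesssim$, $\gtrsim$ and $\asymp$ hide constants depending only on $d$ and $s$.

**Theorem 3 (the optimal rate).**

(a) One betting strategy satisfies $\mathbb E\tau_\alpha\lesssim\Psi(d_{\mathcal G_s}(P,Q),\alpha)$ for all $\alpha$ and all $P\ne Q$. No densities are assumed.

(b) Let $T$ be any level-$\alpha$ test, and put $q_T^*(\Delta)=\sup\{q_T(P,Q):d_{\mathcal G_s}(P,Q)\ge\Delta\}$. For all $\Delta\le\Delta_0(d,s)$,
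$$q_T^*(\Delta)\gtrsim L\Delta^{-2}+L^{1/3}\Delta^{-2d/(3s)}.$$
Moreover, $q_T^*(2^{-i})\gtrsim\Psi(2^{-i},\alpha)$ for all integers $i\ge1$ outside a set of density zero. The same lower bounds therefore hold for worst-case expected stopping times.

For the Wasserstein distance with $d>3$, fixed $\alpha$ and unknown $\Delta$, the comparison is as follows. Section 7 justifies the first two rows.

| Method | Worst-case guarantee |
|---|---|
| Bound (1), with any predictor | at best $\Delta^{-d}$ |
| Fixed-sample tests with a union bound over scales | at best $\Delta^{-2d/3}(\log\log(1/\Delta))^{1/3}$ |
| Theorem 3 | $\Delta^{-2d/3}$, which is optimal |

**The asymptotic guarantees can be kept.** Average our wealth with the processes of [1] and [2]. The average is a test supermartingale that reaches $1/\alpha$ as soon as any component reaches $3/\alpha$. It has our upper bounds, the growth rate of [2], and the consistency and error exponent of [1], under the assumptions of those papers.

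**Scope.** Our strategies differ from the Online Newton Step strategy of [1], and their bets need not lie in $\mathcal G$. The conversion in Theorem 1 is explicit, but we do not claim that it is computationally efficient. Constants are not optimized.

## 3. Proof of Theorem 1

Mixtures of betting strategies are betting strategies. Indeed, if the weights $\pi_k$ sum to one, then $\sum_k\pi_kW^k$ is generated by
$$g_t=\frac{\sum_k\pi_kW^k_{t-1}g^k_t}{\sum_k\pi_kW^k_{t-1}}.$$

As in [13], we view testing as label prediction. A *labelled point* is $\zeta=(Z,\xi)\in\mathcal X\times\{\pm1\}$. A fixed-sample test can be turned into bets on the labels if all locations $Z_t$ are known in advance. The next lemma uses past points in place of the unknown future ones. Its analysis borrows the reverse-martingale approach to leave-one-out bounds from [14], and Hoeffding's convexity argument for U-statistics [15].

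**Lemma 4.** Let $F:(\mathcal X\times\{\pm1\})^n\to(0,\infty)$ be measurable and bounded away from $0$ and $\infty$. Suppose $2^{-n}\sum_\xi F(z,\xi)=1$ for every $z\in\mathcal X^n$. For every integer $K\ge1$ there are functions $h_t:\mathcal X\to(-1,1)$, determined by $\zeta_1,\dots,\zeta_{t-1}$, such that
$$V=\prod_{t\le2Kn}\bigl(1+\tfrac18\xi_th_t(Z_t)\bigr)$$
satisfies
$$\mathbb EV^{-4\theta}\le\bigl(\mathbb EF(\zeta_1,\dots,\zeta_n)^{-\theta}\bigr)^{K/2}$$
for every i.i.d. law of the $\zeta_t$ and every $0<\theta\le1/8$.

*Proof.* Let $F^{(i)}$ be the average of $F$ over $\xi_{i+1},\dots,\xi_n$, so that $F^{(0)}=1$. The ratio $F^{(i)}/F^{(i-1)}$ is positive and averages to one over $\xi_i$. Hence
$$F=\prod_{i=1}^n(1+\xi_if_i),\tag{2}$$
where $|f_i|<1$ and $f_i$ does not depend on $\xi_i$. It may depend on all $n$ locations.

Set $h_t=0$ for $t\le Kn$. For $t>Kn$, let $h_t(x)$ be the average of $f_i$ over the following choices. Choose $i\in\{1,\dots,n\}$ uniformly and put the location $x$ in slot $i$. Fill the other slots with a uniformly random ordered selection, without replacement, from $\zeta_1,\dots,\zeta_{t-1}$. No label is needed in slot $i$.

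Put $u_t=\xi_th_t(Z_t)$. Let $\mathcal E_t$ be the σ-field of events determined by $\zeta_1,\dots,\zeta_{2Kn}$ and invariant under permutations of the first $t$ points. These σ-fields decrease in $t$, and conditioning on $\mathcal E_t$ averages over those permutations.

For $t>Kn$, let $U_t$ be the average of $\log F$ over all ordered $n$-tuples with distinct indices in $\{1,\dots,t\}$. After a uniform permutation of the first $t$ points, the tuple used in $u_t$ is uniform and independent of $i$. Concavity of the logarithm and (2) therefore give
$$\mathbb E[\log(1+u_t)\mid\mathcal E_t]\ge U_t/n.\tag{3}$$

For $|u|<1$ we have $\frac{8u}{8+u}\ge u-\frac{u^2}4\ge\log(1+u)$. Since $8\theta\le1$, Bernoulli's inequality gives
$$(1+u/8)^{-8\theta}=\Bigl(1-\frac u{8+u}\Bigr)^{8\theta}\le1-\theta\log(1+u).\tag{4}$$
Define $D_t=(1+u_t/8)^{-8\theta}e^{\theta U_t/n}$ for $Kn<t\le2Kn$. By (3) and (4), $\mathbb E[D_t\mid\mathcal E_t]\le1$.

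Each $D_t$ is symmetric in the first $t-1$ points. Thus $D_{t+1},D_{t+2},\dots$ are all $\mathcal E_t$-measurable. Removing the factors in increasing order of $t$ gives $\mathbb E\prod_tD_t\le1$. By Cauchy–Schwarz and then convexity,
$$(\mathbb EV^{-4\theta})^2\le\mathbb E\exp\Bigl(-\frac\theta n\sum_{t=Kn+1}^{2Kn}U_t\Bigr)\le\frac1{Kn}\sum_{t=Kn+1}^{2Kn}\mathbb Ee^{-\theta KU_t}.$$
Finally, $KU_t$ is the conditional expectation, given $\mathcal E_t$, of the sum of $\log F$ over the first $K$ disjoint blocks of length $n$. Jensen's inequality and independence give $\mathbb Ee^{-\theta KU_t}\le(\mathbb EF^{-\theta})^K$. ∎

### Proof of part (a)

**Step 1: run $T$ on labelled points.** Let $\xi_t$ be auxiliary independent fair signs. Put $Z_t=X_t$ if $\xi_t=1$, and $Z_t=Y_t$ otherwise. The $\zeta_t$ are i.i.d., and $Z_t\sim M=(P+Q)/2$.

Pair the $i$-th positive point with the $i$-th negative point. These pairs are i.i.d. with law $P\otimes Q$. Run $T$ on them, and let $S\ge2$ be the number of labelled points read when it rejects.

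For $j\ge1$, let $\phi_j(\zeta_1,\dots,\zeta_{2^j})$ be the probability, over the randomization of $T$, that $2^{j-1}<S\le2^j$. Let $\bar\phi_j$ be its average over all labelings, with the locations fixed. These functions do not depend on $P,Q$.

Assigning fresh fair labels to the $Z_t$ produces the labelled stream of the null pair $(M,M)$. Therefore, under any $P,Q$,
$$\sum_{j\ge1}\mathbb E\bar\phi_j\le\alpha.\tag{5}$$

We may assume $q=q_T(P,Q)<\infty$. The waiting time to see both signs has mean 3, so forming $q$ pairs takes at most $3q$ points on average. By Markov's inequality, $\mathbb P(S\le30q)\ge0.8$. Choose $J$ with $30q\le2^J\le60q$. Then
$$\sum_{j\le J}\mathbb E\phi_j\ge0.8.\tag{6}$$
The index $J$ is used only in the analysis.

**Step 2: choose payoffs with summable cost.** Put
$$b=\alpha^{-1/2}-1,\qquad\theta=\frac1{12L}\le\frac18,\qquad F_j=\frac{1+b\phi_j}{1+b\bar\phi_j}.$$
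Each $F_j$ satisfies the hypotheses of Lemma 4 with $n=2^j$. On $[0,1]$, the function $(1+bx)^{2\theta}$ lies below its tangent at $0$, and $(1+bx)^{-2\theta}$ lies below its chord. Cauchy–Schwarz gives
$$(\mathbb EF_j^{-\theta})^2\le\bigl(1+2\theta b\,\mathbb E\bar\phi_j\bigr)\bigl(1-(1-e^{-1/12})\,\mathbb E\phi_j\bigr).$$
The quantity $b\alpha/L=\int_{1/2}^1e^{-uL}du$ decreases in $L$ and is below $0.3$ at $L=\log2$. So $2\theta b\alpha\le0.05$. Also $1-e^{-1/12}>0.079$. By (5) and (6),
$$\prod_{j\le J}(\mathbb EF_j^{-\theta})^2\le e^{0.05-0.8\cdot0.079}\le e^{-0.012}.$$

**Step 3: concatenate.** Fix $K$. Apply Lemma 4 to $F_1,F_2,\dots$ on consecutive disjoint epochs of lengths $2K2^j$. Let $V^K_t$ be the product of all factors up to time $t$. Epoch $J$ ends at a time $t_K\le4K2^J\le240Kq$. The epochs are independent, so
$$\mathbb E(V^K_{t_K})^{-4\theta}\le e^{-0.003K}.\tag{7}$$

**Step 4: remove the signs and mix.** Let $W^K_t=\mathbb E_\xi V^K_t$, the average over the signs with the data fixed. Averaging first over $\xi_t$ shows that
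$$W^K_t=W^K_{t-1}\bigl(1+g_t(X_t)-g_t(Y_t)\bigr),\qquad g_t=\frac{\mathbb E_\xi[V^K_{t-1}h_t]}{16\,W^K_{t-1}}.$$
Thus $W^K$ is the wealth of a nonrandomized betting strategy. By Jensen's inequality it also satisfies (7).

Take $W=\sum_{K\ge1}W^K/(K(K+1))$. If $\tau_\beta>240Kq$, then $W^K_{t_K}<K(K+1)/\beta$. Markov's inequality and $4\theta\le\frac12$ give
$$\mathbb P(\tau_\beta>240Kq)\le(K+1)\,\beta^{-1/(3L)}e^{-0.003K}.$$
For $K\ge1000\log(1/\beta)/(3L)$, this is at most $(K+1)e^{-0.002K}$. Summing over $K$ proves (a).

### Proof of part (b)

Apply (a) at the levels $\alpha_i=2^{-2^i}$, $i\ge0$, and mix the strategies with weights $2^{-i-1}$. Given $\alpha$, choose $i$ with $\alpha_i^2<\alpha\le\alpha_i$. Since $2^{-i-1}\ge\alpha_i$, the mixture has reached $1/\alpha$ once component $i$ reaches $\alpha_i^{-3}$. Hence
$$\mathbb E\tau_\alpha\le4C\,\mathsf B(P,Q,\alpha_i)\le4C\,\mathsf B(P,Q,\alpha).\qquad∎$$

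## 4. Proof of Theorem 2

We use a standard symmetry bound (see [16] and [1, §2.3]). Let $g_t$ be predictable and real-valued, and put $v_t=g_t(X_t)-g_t(Y_t)$. If $P=Q$, then $v_t$ is conditionally symmetric, so $\prod_t(1+\tanh v_t)$ is a nonnegative martingale. Since $1+\tanh v=e^v/\cosh v\ge e^{v-v^2/2}$, Ville's inequality gives
$$\mathbb P\Bigl(\exists n:\ \sum_{t\le n}(v_t-v_t^2/2)\ge\Lambda\Bigr)\le e^{-\Lambda}\qquad\text{when }P=Q.\tag{8}$$

Now let $g_t$ come from the given predictor. Let $T$ be the first $n$ at which, for some $k\in\mathbb Z$ and $\lambda=2^k$,
$$\sum_{t\le n}(\lambda v_t-\lambda^2v_t^2/2)\ge L+\log\bigl(3(1+|k|)^2\bigr).$$
By (8) and a union bound, $T$ has level $\alpha$.

Let $n$ satisfy the two conditions of the theorem, and put $\tilde\sigma^2=\sigma^2+\Delta^2\in[\Delta^2,2]$. Fix $g\in\mathcal G$ with $\mathbb E[g(X)-g(Y)]\ge7\Delta/8$. For large $C$, the following events hold together with probability at least $0.9$:

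* $\mathcal R_n\le n\Delta/2$. This fails with probability at most $1/20$.
* $\sum_{t\le n}(g(X_t)-g(Y_t))\ge3n\Delta/4$. By Chebyshev, this fails with probability at most $64\sigma^2/(n\Delta^2)\le1/40$.
* $\sum_{t\le n}v_t^2\le40n\tilde\sigma^2$. Since $\mathbb Ev_t^2\le\tilde\sigma^2$, this fails with probability at most $1/40$.

The first two events imply $\sum_{t\le n}v_t\ge n\Delta/4$. Choose $\lambda=2^k$ with $\Delta/(320\tilde\sigma^2)<\lambda\le\Delta/(160\tilde\sigma^2)$. Then $|k|\le10+\log_2(1/\Delta)$, and on the three events,
$$\sum_{t\le n}(\lambda v_t-\lambda^2v_t^2/2)\ge\frac{\lambda n\Delta}8\ge\frac{n\Delta^2}{2560\,\tilde\sigma^2}.$$
For large $C$ this exceeds the threshold, so $q_T\le n$. Apply Theorem 1(b), with $\mathsf B$ the least such $n$.

For the second assertion, put $\Sigma=\sum_n\mathbb P(\mathcal R_n>nr_n)$, which we may assume finite. Any $\lfloor20\Sigma\rfloor+1$ consecutive positive integers include an $n$ with $\mathbb P(\mathcal R_n>nr_n)\le0.05$. ∎

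## 5. Proof of Theorem 3(a)

By Theorem 1(b), it suffices to construct, for each $\alpha$, a level-$\alpha$ test with $q_T\lesssim\Psi(\Delta,\alpha)$, where $\Delta=d_{\mathcal G_s}(P,Q)$.

### 5.1 Reduction to finite alphabets

Let $\mathcal C_j$ be the dyadic partition of $[0,1]^d$ into $k_j=2^{jd}$ cubes. For a cube $c$, let $\varphi_c(x)\in\mathbb R^\kappa$, with $\kappa=(m+1)^d$, be the tensor Bernstein basis of degree $m$ on $c$, extended by zero. Its entries are nonnegative and sum to $\mathbf 1_c(x)$. Put
$$\mu_c=\int\varphi_c\,d(P-Q),\qquad\varepsilon_j=\sum_{c\in\mathcal C_j}\|\mu_c\|_1\le2.$$
These entries define a random map from $[0,1]^d$ to an alphabet of size $\kappa k_j$. The images of $P$ and $Q$ are at $\ell_1$ distance $\varepsilon_j$.

For $g\in\mathcal G_s$, let $p_j$ be its piecewise Taylor polynomial of degree $m$ on $\mathcal C_j$, and let $p_{-1}=0$. Then $\|g-p_j\|_\infty\lesssim2^{-js}$. By equivalence of norms on polynomials, $p_j-p_{j-1}$ has Bernstein coefficients $O(2^{-js})$ on each cube of $\mathcal C_j$. Telescoping gives
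$$\Delta\lesssim\sum_{j\ge0}2^{-js}\varepsilon_j.\tag{9}$$

### 5.2 Searching over resolutions without a union bound

The next proposition is what removes the iterated logarithm. One wealth process bets on all resolutions in turn, and its total quadratic variation stays bounded. The weights are a multiscale variant of the flattening technique of Diakonikolas and Kane [17].

**Proposition 5.** There is $C_1=C_1(d,s)\ge1$ with the following property. Given $\Lambda\ge1$ and $0<\rho\le1$, put
$$n_j=\lceil C_1\Lambda^{1/3}k_j^{2/3}\rho^{-4/3}\rceil,$$
and call $j\ge1$ *admissible* if $n_j\le k_j^{3/4}$. There is a test $T$ of level $e^{-\Lambda}$ such that $q_T(P,Q)\lesssim n_j$ whenever $j$ is admissible and $\varepsilon_j\ge\rho$.

*Proof.* **Construction.** Run one epoch for each admissible $j$, in increasing order. Epoch $j$ uses four fresh blocks of $n=n_j$ pairs. It ends by time $O(n_j)$, because the $n_j$ grow geometrically.

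Say that $j$ is in *group* $r\ge0$ if $1.2^r\le j<1.2^{r+1}$. For such $j$, put $b=b_r=\lceil1.2^r\rceil$ and $a=a_r=\lfloor b_r/2\rfloor$. Then $a\le j/2$ and $5j/6<b\le j$, so
$$k_a\le n,\qquad n/k_b\le\delta_j:=k_j^{-1/12}.\tag{10}$$

Let $N_1(x)$ count the $2n$ points of block 1 that lie in the level-$a$ cube containing $x$. Let $N_2(x)$ count those of block 2 in the level-$b$ cube containing $x$. Define
$$w(x)=\Bigl(1+\frac{k_aN_1(x)}n+\frac{k_bN_2(x)}n\Bigr)^{-1}.$$
This function has a constant value $w_c$ on each $c\in\mathcal C_j$. Since $\int w^{-1}dx=5$,
$$\sum_{c\in\mathcal C_j}w_c^{-1}=5k_j.\tag{11}$$

Let $\hat\mu_c$ be the sum of $\varphi_c(X_t)-\varphi_c(Y_t)$ over block 3. With $\lambda=\sqrt{\Lambda/n}$, put
$$g(x)=\lambda\sum_{c\in\mathcal C_j}w_c\langle\hat\mu_c,\varphi_c(x)\rangle.$$
Set $v_t=g(X_t)-g(Y_t)$ in block 4, and $v_t=0$ in the other blocks. Reject when the running sum of $v_t-v_t^2/2$, over all epochs, reaches $\Lambda$. By (8), the level is at most $e^{-\Lambda}$.

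Let $V_j=\mathbb E\sum_{t\in\text{epoch }j}v_t^2$. Steps 1 and 2 show that, for every $P,Q$,
$$\sum_{j\text{ admissible}}V_j\le C_2\Lambda,\tag{12}$$
where $C_2$ does not depend on $C_1$, $\Lambda$ or $\rho$.

**Step 1: one epoch.** Let $f_i$ be the level-$i$ histogram density of $P+Q$. Thus $f_i=k_i\,(P+Q)(c)$ on $c\in\mathcal C_i$, and $\int f_i=2$. Put
$$A=1+f_a,\qquad B=1+f_b,\qquad\nu_j(x)=\mathbb EN_2(x)=n_jf_b(x)/k_b.$$
On $c\in\mathcal C_j$, the value $|g|$ is at most $\lambda w_c$ times the number of block-3 points in $c$. This count is a sum of independent Bernoulli variables with mean at most $\nu_j$. Its second moment is therefore at most $\nu_j+\nu_j^2$. Using $v_t^2\le2g(X_t)^2+2g(Y_t)^2$ and independence of the blocks,
$$V_j\le2\Lambda\int(\nu_j+\nu_j^2)\,\mathbb E[w^2]\,f_b\,dx.$$
Here $d(P+Q)$ was replaced by $f_b\,dx$, because the integrand is constant on level-$b$ cubes.

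If $N$ is a sum of independent Bernoulli variables with mean $\nu$, then $\mathbb P(N\le\nu/2)\le e^{-\nu/8}$. It follows that
$$\mathbb E(1+\gamma N)^{-2}\lesssim(1+\gamma\nu)^{-2}\qquad(0<\gamma\le1).$$
The event $N_2=0$ has probability at most $e^{-\nu_j}$ and is independent of $N_1$. On its complement, (10) gives $w\le2\delta_j/(1+N_2)$. Applying the last display with $\gamma=k_a/n$ and with $\gamma=1$ yields
$$\mathbb E[w^2]\lesssim e^{-\nu_j}A^{-2}+\delta_j^2(1+\nu_j)^{-2}.$$
Writing $\psi(\nu)=(\nu+\nu^2)e^{-\nu}$, we obtain
$$V_j/\Lambda\lesssim\delta_j^2+\int\psi(\nu_j)\frac{B}{A^2}\,dx.\tag{13}$$

**Step 2: sum over epochs.** We have $\psi(\nu_j)\le\nu_j\le\delta_jB$. On $\{B<4A\}$, the integrand in (13) is thus at most $16\delta_j$, and $\sum_j\delta_j\lesssim1$.

It remains to treat $\{B\ge4A\}$. Within a group, $A$ and $B$ do not depend on $j$. For fixed $x$, the numbers $\nu_j(x)$ in a group are within a factor 2 of a geometric progression with ratio $2^{2d/3}$. Since $\psi(\nu)\lesssim\min(\nu,1/\nu)$,
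$$\sum_{j\in\text{group }r}\psi(\nu_j(x))\lesssim1.\tag{14}$$

Define the potential $H_i=\int\sqrt{1+f_i}\,dx\in[1,\sqrt3]$. The average of $B$ over each level-$a$ cube is $A$, so $\int B/\sqrt A=\int\sqrt A$. Hence
$$H_a-H_b=\int\frac{(\sqrt B-\sqrt A)^2}{2\sqrt A}\,dx\ \ge\ \frac18\int_{\{B\ge4A\}}\frac B{A^2}\,dx.\tag{15}$$
The inequality uses $A\ge1$. The identity holds for any two levels $a\le b$, so $H_i$ is nonincreasing.

By (14) and (15), the remaining contribution of group $r$ is $O(H_{a_r}-H_{b_r})$. If $a_r\le i<b_r$, then $i<1.2^r\le2i+1$. For each $i\ge0$, at most eight values of $r$ satisfy this. Therefore
$$\sum_r(H_{a_r}-H_{b_r})\le8\sum_{i\ge0}(H_i-H_{i+1})\le8(\sqrt3-1).$$
This proves (12).

**Step 3: power.** Let $S_j$ be the sum of $v_t$ over epoch $j$. Then $S_j=\lambda\sum_cw_c\langle\hat\mu_c,\hat\mu'_c\rangle$, where $\hat\mu'_c$ is the block-4 analogue of $\hat\mu_c$. So
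$$\Gamma_j:=\mathbb E[S_j\mid w]=\lambda n^2\sum_cw_c\|\mu_c\|_2^2\ge0.$$
Given $w$, the sum $S_j$ is a symmetric function of the i.i.d. blocks 3 and 4. The Efron–Stein inequality gives
$$\mathbb E(S_j-\Gamma_j)^2\le2\,\mathbb E\operatorname{Var}(S_j\mid w,\text{block }3)\le2V_j.$$
The variables $S_j-\Gamma_j$ are centred and independent across epochs. Apply Chebyshev's inequality to their partial sum, and Markov's inequality to $\sum v_t^2$, each with failure probability $1/20$. By (12), with probability at least $0.9$, the running statistic at the end of epoch $j$ is at least
$$\Gamma_j-\sqrt{40C_2\Lambda}-10C_2\Lambda.$$
If $\varepsilon_j\ge\rho$, then Cauchy–Schwarz and (11) give
$$\Gamma_j\ge\frac{\sqrt\Lambda\,n^{3/2}\varepsilon_j^2}{5\kappa k_j}\ge\frac{C_1^{3/2}}{5\kappa}\Lambda.$$
For large $C_1$, the statistic is then at least $\Lambda$. ∎

### 5.3 Assembling the test

We use the following published result.

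**Fact [10].** On an alphabet of size $k$, one can distinguish $p=p'$ from $\|p-p'\|_1\ge\rho$, with both error probabilities at most $e^{-\ell}\le0.1$, using
$$O\bigl(\ell^{1/3}k^{2/3}\rho^{-4/3}+\ell^{1/2}k^{1/2}\rho^{-2}+\ell\rho^{-2}\bigr)$$
samples from each distribution.

Run the following tests in parallel on the same stream, and reject when any of them rejects.

1. For each $J\ge1$ and $0\le j\le J$, run the test of the Fact on the level-$j$ alphabet, using an initial segment of the data. Use error probability $\alpha/(10(J+1)^3)$ and separation
$$\rho_{j,J}=2^{-s(J-j)}\bigl(1+\min(j,J-j)\bigr)^{-2}.$$
2. For each $i\ge0$, run Proposition 5 with $\Lambda=L+i+2$ and $\rho=2^{-si}(1+i)^{-2}$.

The total level is at most $\alpha/10+\alpha\sum_{i\ge0}e^{-i-2}<\alpha$.

Fix $P\ne Q$. Let $J\ge1$ be least with $2^{-Js}\le c_1\Delta$, for a small constant $c_1=c_1(d,s)$. Then $2^{Js}\asymp1/\Delta$. Some $j\le J$ has $\varepsilon_j\ge\rho_{j,J}$. Otherwise, (9) and $\varepsilon_j\le2$ would give $\Delta\le C(d,s)2^{-Js}$, which is false for small $c_1$.

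Fix such a $j$, and write
$$i=J-j,\quad x=j/J,\quad\ell=L+\log(J+1),\quad u=2^{2Js},\quad v=2^{2Jd/3},\quad R=\ell u+L^{1/3}v.$$
Then $R\asymp\Psi(\Delta,\alpha)$, $\ell\ge\max(1,L)$, and $\ell/L\le1+\log_2(J+1)$. We must show $q_T\lesssim R$.

With $\omega=1+\min(i,j)$, the test indexed by $(j,J)$ uses $O(m_1+m_2+m_3)$ pairs, where
$$m_1=\ell^{1/3}k_j^{2/3}2^{4si/3}\omega^{8/3},\qquad m_2=\ell^{1/2}v^{3x/4}u^{1-x}\omega^4,\qquad m_3=\ell u^{1-x}\omega^4.$$
We use $R\ge(L^{1/3}v)^y(\ell u)^{1-y}$ for $0\le y\le1$.

* Taking $y=0$ gives $m_3/R\le2^{-2sj}(1+j)^4\lesssim1$.
* Taking $y=3x/4$ and using $\ell/L\lesssim u^{1/2}$ gives
$$m_2/R\le\Bigl(\frac{\ell}{Lu}\Bigr)^{x/4}(1+j)^4\lesssim2^{-sj/4}(1+j)^4\lesssim1.$$
* Taking $y=x$ gives
$$L^{1/3}k_j^{2/3}2^{4si/3}\le2^{-2si/3}R,\tag{16}$$
and hence $m_1/R\le(\ell/L)^{1/3}2^{-2si/3}(1+i)^{8/3}$.

The last expression is bounded if $L\ge J$, if $i\ge\sqrt J$, or if $J\le J_0$ for any fixed $J_0(d,s)$. In those cases we are done.

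Otherwise, $L<J$, $i<\sqrt J$ and $J>J_0$. Consider the test of the second family with index $i$. Its separation is at most $\rho_{j,J}\le\varepsilon_j$. Its epoch size satisfies $n_j/k_j^{2/3}\le2^{O(\sqrt J)}$, whereas $k_j^{1/12}\ge2^{(J-\sqrt J)/12}$. So $j$ is admissible if $J_0$ is large. Since $\Lambda\lesssim(1+i)L$, Proposition 5 and (16) give
$$q_T\lesssim n_j\lesssim(1+i)^32^{-2si/3}R\lesssim R.\qquad∎$$

## 6. Proof of Theorem 3(b)

Suppose an event has probability $p_1$ under one law and $p_0$ under another. By data processing, the Kullback–Leibler divergence of the first law from the second satisfies
$$\mathrm{KL}\ge p_1\log(1/p_0)-h(p_1),\tag{17}$$
where $h$ is binary entropy. If $p_1\ge0.8$ and $p_0\le\alpha$, this gives $\mathrm{KL}\ge0.8L-0.501\ge L/15$.

**The term $L\Delta^{-2}$.** Let $Q$ be uniform on $\{0,e_1\}$. For $\Delta\le1/4$, let $P_\Delta$ put mass $\frac12+2\Delta$ on $e_1$ and the rest on $0$. The function $x\mapsto x_1/2$ lies in $\mathcal G_s$, so $d_{\mathcal G_s}(P_\Delta,Q)\ge\Delta$. The divergence from the null $(Q,Q)$ is at most $16\Delta^2$ per pair. Hence
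$$q^*_T(\Delta)\ge L/(240\Delta^2).\tag{18}$$

**The iterated logarithm.** This is a version of Farrell's bound [7]. Fix a large $I$. Call $i\in\{2,\dots,I\}$ *fast* if $q_T^*(2^{-i})\le4^i(\log I)/160$. For fast $i$, let
$$E_i=\{4^i/200<T\le4^i(\log I)/160\}.$$
Under $(P_{2^{-i}},Q)$, Pinsker's inequality gives $\mathbb P(T\le4^i/200)\le\alpha+0.2\le0.7$. So $E_i$ has probability at least $0.2$.

The event $E_i$ depends on a sample whose divergence from the null is at most $(\log I)/10$. By (17), its probability under $(Q,Q)$ is at least $1/(32\sqrt I)$. Each value of $T$ belongs to $O(\log\log I)$ of these windows. Hence only $O(\sqrt I\log\log I)$ indices are fast. Every other $i\in\{2,\dots,I\}$ has $q_T^*(2^{-i})\ge4^i(\log i)/160$.

**The term $L^{1/3}\Delta^{-2d/(3s)}$.** We use the heavy-and-light construction from finite-alphabet closeness testing; see [10, 17].

Take $k$ sites in the cube at mutual distances $\gtrsim k^{-1/d}$. Placing disjoint smooth bumps at the sites shows that, for $P,Q$ supported on them and any set $E$ of sites,
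$$d_{\mathcal G_s}(P,Q)\ge c_2k^{-s/d}\bigl(P(E)-Q(E)\bigr).$$
Choose $k=\lfloor(c_2/(4\Delta))^{d/s}\rfloor$. Let $n=q_T^*(\Delta)$, which we may assume finite, and put $p=n/k$. We must show $n\gtrsim k^{2/3}L^{1/3}$. If $p>1/4$, this follows from $n>k/4$ and (18). So assume $p\le1/4$.

Independently at each site, draw a pair of intensities. With probability $p$ the pair is $(1,1)$. Otherwise it is

* $(p,p)$ in the null experiment;
* $(2p,0)$ or $(0,2p)$, with equal probabilities, in the alternative experiment.

Observe independent Poisson counts with these intensities, and order each of the two samples at random. Let $P,Q$ be the normalized intensity vectors. Given the intensities and the two total counts, the samples are i.i.d. from $P$ and $Q$. If both totals are at least $n$, run $T$ for $n$ steps. Otherwise do not reject.

In the null experiment $P=Q$, so the rejection probability is at most $\alpha$.

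In the alternative experiment, let $E$ be the set of sites with second intensity zero. Each total intensity and each total count has mean $(2-p)n$ and variance $O(n)$. The total first intensity on $E$ has mean $(1-p)n$ and variance $O(n)$. By Chebyshev's inequality, with probability $1-O(1/n)$, both total counts are at least $n$ and $P(E)-Q(E)\ge1/4$. On that event, $d_{\mathcal G_s}(P,Q)\ge\Delta$. By (18), $n$ is large when $\Delta_0$ is small. The rejection probability is therefore at least $0.8$.

Now compare the two laws of the counts $(a,b)$ at one site. They agree when $a+b\le1$. Otherwise their masses differ by at most $(2p)^{a+b}/(a!\,b!)$. The null mass is at least $pe^{-2}/(a!\,b!)$. So the divergence per site is at most
$$\chi^2\le\frac{e^2}p\sum_{a+b\ge2}\frac{(4p^2)^{a+b}}{a!\,b!}\lesssim p^3.$$
The sites are independent, so (17) gives $L\lesssim kp^3=n^3/k^2$. ∎

## 7. Why the earlier approaches cannot give this rate

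**Regret.** Let $d>2s$, let $P$ be uniform on the cube, and let $d_{\mathcal G_s}(P,Q)=\Delta$. Split the cube into $\Theta(n)$ equal subcubes, at least $2n$ of them. Put a nonnegative smooth bump of height $cn^{-s/d}$ in each subcube containing none of $Y_1,\dots,Y_n$.

The resulting $g\in\mathcal G_s$ vanishes at those points and has $\int g\,dP\gtrsim n^{-s/d}$. By Chebyshev's inequality, $n^{-1}\sum_{t\le n}g(X_t)\gtrsim n^{-s/d}$ with probability $1-O(1/n)$. In contrast, any predictor's payoffs have conditional means at most $\Delta$. Their average is at most $\Delta+O(n^{-1/2})$ with probability at least $0.9$.

Thus, for suitable constants $c,C$, we have $\mathbb P(\mathcal R_n>n\Delta)\ge1/2$ whenever $C\le n\le c\Delta^{-d/s}$. Each such $n$ is either below $n_0$ or contributes at least $1/2$ to the sum in (1). So the bound (1) is $\gtrsim\Delta^{-d/s}$ for every predictor. Theorem 3 improves on it polynomially whenever $d>2s$.

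**Union bounds over scales.** Suppose scale $\Delta=2^{-i}$ is handled by a fixed-sample test of level $\alpha_i$ and power $0.9$, with $\sum_i\alpha_i\le\alpha$. Summability forces $\alpha_i\le1/i$ outside a set of density zero. By Theorem 3(b), those tests need $\gtrsim(\log i)^{1/3}\Delta^{-2d/(3s)}$ pairs. For $d>3s$ and fixed $\alpha$, Theorem 3(a) is smaller by the unbounded factor $(\log\log(1/\Delta))^{1/3}$.
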